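\documentclass{article}
\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\err}{\mathrm{err}}
\newcommand{\gap}{\mathrm{gap}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\vspace{1ex}\noindent{\bf Proof.}\hspace{0.5em}}{\hfill$\Box$\vspace{2ex}}

\begin{document}

\title{\bf On Additive Multipath Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $p$-multipath spanner of a graph approximately preserves, for every pair of vertices, the minimum total length of $p$ disjoint paths between them. All previous sparse constructions with $p\ge2$ lose a multiplicative factor of at least $2$. We show that no such factor is needed. For every fixed $p$, every graph with $n$ vertices and maximum edge weight $W$ has a $p$-multipath spanner with $O(n^{4/3}\log n)$ edges and purely additive error $O(W)$, and one with $O(n^{3/2})$ edges and additive error $2pW$. Both exponents are optimal. The results hold for edge-disjoint and for vertex-disjoint paths.
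\end{abstract}

\section{Introduction}

A \emph{spanner} of a graph $G$ is a sparse subgraph whose distances are close to those of $G$~\cite{PS89}. Every weighted graph with $n$ vertices has a spanner with $O(n^{1+1/k})$ edges that stretches distances by a factor of at most $2k-1$~\cite{ADDJS93}. For distant vertices a \emph{purely additive} guarantee is much stronger. Unweighted graphs have spanners with additive error $2$ and $O(n^{3/2})$ edges~\cite{ACIM99,BKMP10}, and with additive error $6$ and $O(n^{4/3})$ edges~\cite{BKMP10,W10}. Abboud and Bodwin~\cite{AB17} proved that no constant error allows an exponent below $4/3$. Up to logarithmic factors, the upper bounds extend to weighted graphs if the error is scaled by the maximum edge weight $W$~\cite{ABSKS20,EGN21,LL24}.

Networks often route traffic along several disjoint paths, either to gain bandwidth or to have a backup ready. With this motivation, Gavoille, Godfroy and Viennot~\cite{GGV10,GGV11} introduced \emph{multipath spanners}. Let $\delta^p_G(s,t)$ be the minimum total weight of $p$ disjoint paths between $s$ and $t$ in $G$, or $\infty$ if there are no such paths. Here ``disjoint'' may mean edge-disjoint~\cite{GGV10} or internally vertex-disjoint~\cite{GGV11}. A subgraph $H$ is a \emph{$p$-multipath $(\alpha,\beta)$-spanner} of $G$ if
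$$\delta^p_H(s,t)\le\alpha\cdot\delta^p_G(s,t)+\beta\qquad\mbox{for all vertices } s\ne t .$$

The multiplicative case is well studied. For fixed $p$ and $k$, constant stretch can be obtained with $\tilde O(n^{1+1/k})$ edges~\cite{GGV10,GGV11}, and Chechik, Godfroy and Peleg~\cite{CGP12} lowered the stretch to $2k-1$. Much less is known in the additive direction. The closest results are for $p=2$, where $(2,O(W))$-spanners with $O(n^{3/2})$ edges exist~\cite{GGV10,GGV11}. Total lengths have been preserved exactly from a single source, by Suurballe and Tarjan~\cite{ST84} for $p=2$ and by Bil\`o et al.~\cite{BDGLPR22} for all $p$. To the best of our knowledge, it was open for every $p\ge2$ whether purely additive multipath spanners of subquadratic size exist, even in unweighted graphs.

The classical constructions meet two obstacles. First, they reroute a path through a cluster center, and the new path may collide with the other $p-1$ paths. Fault-tolerant spanners~\cite{BCPS15,PPT26} do not directly resolve this, because the other paths amount to an unbounded number of faults. Second, the $n^{4/3}$ bound charges edges to \emph{pairs} of centers. A system of $p$ paths is described by up to $2p$ centers, and there are far too many such tuples.

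\vspace{0.3cm}
\noindent\textbf{Our contribution.}
We show that purely additive multipath spanners exist for every $p$, and we determine their optimal size exponent. For both kinds of disjointness, every weighted graph has:
\begin{itemize}
\item a $p$-multipath $(1,2pW)$-spanner with $O(pn^{3/2})$ edges (Theorem~\ref{th:32});
\item for fixed $p$, a $p$-multipath $(1,O(W))$-spanner with $O(n^{4/3}\log n)$ edges (Theorem~\ref{th:43});
\item a $p$-multipath $(1,O(pW\log\frac1\varepsilon))$-spanner with $n^{4/3+\varepsilon}(p\log n)^{O(1)}$ edges (Theorem~\ref{th:eps}).
\end{itemize}
For fixed $p$, the first size bound is optimal up to a constant factor, and the exponent in the second cannot be lowered (Theorem~\ref{th:lower}). The constants in the second result are $2^{O(p^2)}$. The third result avoids this dependence, at a small cost in size. Table~\ref{tab} compares the new bounds with the earlier ones.

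\begin{table}[h]
\begin{small}
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Number of paths & Bound on $\delta^p_H$ & Size & Ref.\\
\hline\hline
any $p$ (edge-disjoint) & $p(2k-1)\,\delta^p_G$ & $O(pn^{1+1/k})$ & \cite{GGV10}\\
\hline
fixed $p$ & $(2k-1)\,\delta^p_G$ & $\tilde O(n^{1+1/k})$ & \cite{CGP12}\\
\hline
$p=2$ & $2\,\delta^p_G+O(W)$ & $O(n^{3/2})$ & \cite{GGV10,GGV11}\\
\hline\hline
any $p$ & $\delta^p_G+2pW$ & $O(pn^{3/2})$ & Theorem~\ref{th:32}\\
\hline
fixed $p$ & $\delta^p_G+O(W)$ & $O(n^{4/3}\log n)$ & Theorem~\ref{th:43}\\
\hline
any $p$ & $\delta^p_G+O(pW\log\frac1\varepsilon)$ & $n^{4/3+\varepsilon}(p\log n)^{O(1)}$ & Theorem~\ref{th:eps}\\
\hline
\end{tabular}
\caption{Error and size of multipath spanners.}\label{tab}
\end{center}
\end{small}
\end{table}

We handle the first obstacle without rerouting any path explicitly. We show that the endpoints of a minimum-cost flow can be moved to centers, one at a time, while retaining almost all of the error of the subgraph (Lemma~\ref{le:move}). For the second obstacle, we prove that the flows among $s$ centers, although far more numerous, admit only as many successive improvements as $O(p^2s^2)$ distances would (Theorem~\ref{th:few}). The reason is that all these flows are encoded by the minors of a single small matrix.

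Several ingredients come from earlier work. We use clustering as in~\cite{BS07}, start from the lightest edges at each vertex as in~\cite{ABSKS20}, and adapt path buying~\cite{BKMP10} and Woodruff's sampling of centers at different scales~\cite{W10}. Preferring edges that have already been chosen is a device used in~\cite{AFIR13,BDGLPR22}. Further credits are given where they apply.

Section~\ref{se:prel} translates the problem into the language of flows, and Section~\ref{se:neg} gives the lower bounds. The three constructions are in Section~\ref{se:main}. Section~\ref{se:concl} closes with some open questions.

\section{Preliminaries}\label{se:prel}

Throughout, $G=(V,E)$ is a simple undirected graph with $n$ vertices and weights $0<w(e)\le W$. We assume $p<n$, since otherwise all the values $\delta^p_G(s,t)$ are infinite. Subgraphs are spanning, $H+A$ is the graph $H$ with the edges of $A$ added, and logarithms are in base $2$.

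The weights are \emph{normalized} if they are integers and $W=n$. Replacing $w(e)$ with $\lceil n\,w(e)/W\rceil$ normalizes them. Since $p$ simple paths have fewer than $pn$ edges, this rounding adds at most $pW$ to the error of a spanner, measured in the original weights.

We treat both kinds of disjointness through one directed network, in which all arcs have capacity one.
\begin{itemize}
\item Each vertex $v$ gives two \emph{nodes} $v^-,v^+$ and an \emph{inner arc} $(v^-,v^+)$ of cost $0$. In the edge-disjoint case we take $p$ parallel copies of this arc.
\item Each edge $uv$ gives two \emph{edge arcs} $(u^+,v^-)$ and $(v^+,u^-)$, of cost $w(uv)$.
\item Each ordered pair of distinct nodes is joined by $p+1$ parallel \emph{escape arcs}. Their cost $M$ is the least integer that exceeds $pnW$ plus the error bound being proved. They only serve to make flows feasible.
\end{itemize}

A \emph{demand} is an integer vector $b$ on the nodes whose entries sum to zero. We view its positive part as a multiset of \emph{sources} and its negative part as a multiset of \emph{sinks}. Sources and sinks are \emph{terminals}, and the \emph{size} of $b$ is the number of sources. Unless stated otherwise, demands have size at most $p$. We write $[x,y]$ for the difference $\mathbf 1_x-\mathbf 1_y$ of two unit vectors. Thus $b+[z,x]$ is obtained from $b$ by moving a source from $x$ to $z$. A \emph{flow} for $b$ is a set of arcs in which the out-degree minus the in-degree of each node $x$ equals $b(x)$.

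A \emph{cost function} $c$ is obtained from $w$ by raising the cost of some edges, equally on their two arcs. We denote by $\delta_c(b)$ the minimum cost of a flow for $b$. All cycles have positive cost, so an optimal flow is a union of at most $p$ simple paths. For a subgraph $H$, the cost function $w_{H,\theta}$ adds a penalty $\theta$ to each edge outside $H$. We put $w_H=w_{H,pM}$. Since every demand can be routed on escape arcs at cost at most $pM$, a flow that is optimal for $w_H$ uses no edge outside $H$. We write $\delta_H$ for $\delta_{w_H}$, and define
$$\err_H(b)=\delta_H(b)-\delta_G(b)\in[0,pM].$$

A system of $p$ disjoint paths from $s$ to $t$ gives a flow of the same cost for $p\cdot[s^+,t^-]$. Conversely, an optimal flow for this demand that has no escape arcs gives $p$ disjoint paths of no larger weight. (In the edge-disjoint case, contract the inner arcs and cancel opposite arcs.) By the choice of $M$, it therefore suffices to bound $\err_H(b)$ for all demands $b$.

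We need some standard facts on flows~\cite{AMO93}. The \emph{residual graph} of a flow $f$ contains the arcs outside $f$, and the reversals of the arcs of $f$ with negated costs. If $f'$ is another flow, then $f'-f$ is a set of residual arcs of $f$, and its reversal is a set of residual arcs of $f'$. If $f$ is optimal for $b$, its residual graph has no negative cycles, and the distances $d_f$ in this graph are finite and satisfy
\begin{equation}\label{eq:marg}
\delta_c(b+[x,y])=\delta_c(b)+d_f(x,y).
\end{equation}
In particular, for any nodes $x,y,z$,
\begin{equation}\label{eq:tri}
\delta_c(b+[x,y])+\delta_c(b)\le\delta_c(b+[x,z])+\delta_c(b+[z,y]).
\end{equation}
A \emph{potential} of $f$ is a function $\pi$ on the nodes that increases along each residual arc by at most the cost of that arc. The functions $d_f(x,\cdot)$ and $-d_f(\cdot,y)$ are potentials. We put $\Lambda=20p(1+\log n)$.

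\begin{lemma}\label{le:level}
Let $\pi$ be a potential of an optimal flow $f$, and let $\lambda$ be a real number.
\begin{itemize}
\item[(a)] At most $p$ arcs $(x,y)$ of $f$ satisfy $\pi(x)\le\lambda<\pi(y)$, and at most $p$ satisfy $\pi(x)<\lambda\le\pi(y)$.
\item[(b)] If the weights are normalized, at most $\Lambda$ edge arcs $a=(x,y)$ of $f$ satisfy both $\pi(x)\ge\lambda-5w(a)$ and $\pi(y)\le\lambda+5w(a)$.
\end{itemize}
\end{lemma}
\begin{proof}
Along an arc of $f$, the potential increases by at least the cost of the arc. Hence $\pi$ is non-decreasing on each of the at most $p$ paths of $f$, which gives (a). For (b), consider the arcs in question that lie on one path and have $2^i\le w(a)<2^{i+1}$. Their intervals $[\pi(x),\pi(y)]$ have disjoint interiors and length at least $2^i$, and they lie in an interval of length $20\cdot2^i$. So there are at most $20$ of them, and $i$ takes at most $1+\log n$ values.
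\end{proof}

Finally, recall that any $K$ subsets of a set $S$, each with at least $s$ elements, have a hitting set with at most $(|S|/s)(1+\ln K)$ elements. Such a set can be found greedily.

\section{Some lower bounds}\label{se:neg}

We first observe that the lower bounds for ordinary spanners carry over to any number of paths. We use the following theorem of Abboud and Bodwin~\cite{AB17}. For every $\varepsilon>0$ there are $\eta>0$ and infinitely many unweighted graphs in which every spanner with additive error $n^\eta$ has $\Omega(n^{4/3-\varepsilon})$ edges.

\begin{theorem}\label{th:lower}
Fix $p\ge1$ and either kind of disjointness.
\begin{itemize}
\item[(a)] There are infinitely many unweighted graphs in which every $p$-multipath $(1,\beta)$-spanner with $\beta<4p$ has $\Omega(n^{3/2})$ edges.
\item[(b)] For every $\varepsilon>0$ there are $\eta'>0$ and infinitely many unweighted graphs in which every $p$-multipath $(1,n^{\eta'})$-spanner has $\Omega(n^{4/3-\varepsilon})$ edges.
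\end{itemize}
\end{theorem}
\begin{proof}
Given an unweighted graph $J$, let $G$ consist of $p$ disjoint copies of $J$ and, for each vertex $u$ of $J$, a new vertex $s_u$ adjacent to the $p$ copies of $u$. Then $G$ has $(p+1)|V(J)|$ vertices, and $\delta^p_G(s_u,s_v)\le p(d_J(u,v)+2)$, where $d_J$ is the distance in $J$.

Let $H$ be a $p$-multipath $(1,\beta)$-spanner of $G$, and let $J'$ contain the edges of $J$ that have at least one copy in $H$. Any path from $s_u$ to $s_v$ in $H$ has two edges outside the copies of $J$, and it projects to a walk from $u$ to $v$ in $J'$. Hence $\delta^p_H(s_u,s_v)\ge p(d_{J'}(u,v)+2)$. It follows that $J'$ is a spanner of $J$ with additive error $\beta/p$, and it has no more edges than $H$.

For (a), let $J$ be the incidence graph of a projective plane. It has $\Theta(|V(J)|^{3/2})$ edges and girth $6$, so $\beta/p<4$ forces $J'=J$. For (b), take $J$ from~\cite{AB17} and let $\eta'=\eta/2$.
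\end{proof}

\section{On additive multipath spanners}\label{se:main}

Section~\ref{se:move} shows how to move the terminals of a demand to a small set of centers. This already yields the bound $O(pn^{3/2})$, in Section~\ref{se:32}. In Section~\ref{se:few} we bound the number of times that flows between centers can improve. We apply that bound in Sections~\ref{se:43} and~\ref{se:eps} to obtain the sparser spanners.

\subsection{Moving terminals to centers}\label{se:move}

All our spanners contain a subgraph in which every missing edge has many short detours. Let $\tau=31p$. A subgraph $H_0$, together with a set $S\subseteq V$ of \emph{centers}, is an \emph{$\ell$-skeleton} if the following holds. For every edge $uv$ outside $H_0$ and every set $Z$ of at most $\tau$ vertices, $H_0$ contains a walk from $u$ to $v$ with at most $\ell$ edges, none of them heavier than $uv$, whose internal vertices avoid $Z\cup\{u,v\}$ and include a center.

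\begin{lemma}\label{le:skel}
For any $0<\sigma\le1$, graph $G$ has a $3$-skeleton with $O(pn/\sigma+p\sigma n^2)$ edges and a $5$-skeleton with $O(pn/\sigma+p^2\sigma^2n^2)$ edges, both with $|S|\le3\sigma n$.
\end{lemma}
\begin{proof}
Fix an order of the edges by non-decreasing weight, and put each vertex in $S$ independently with probability $\sigma$. Each vertex $v$ keeps its incident edges, in order, until it has kept $\tau+1$ edges leading to $S$ or has no edges left. We call the neighbors in $S$ found in this way the \emph{centers of $v$}. The expected number of kept edges is at most $(\tau+1)n/\sigma$. By Markov's inequality, we can fix $S$ so that both this number and $|S|$ are at most three times their expectations.

An edge kept by neither endpoint is a \emph{remaining} edge. If $uv$ is remaining, then $v$ has $\tau+1$ centers, all different from $u$ and all joined to $v$ by edges earlier than $uv$. The same holds with $u$ and $v$ exchanged.

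For the $3$-skeleton we also keep, for each vertex $u$ and each $r\in S$, the first $\tau+1$ remaining edges $uv'$ such that $r$ is a center of $v'$. Suppose that $uv$ is still not kept, and choose a center $r\notin Z$ of $v$. One of the $\tau+1$ edges $uv'$ kept for $u$ and $r$ has $v'\notin Z$. The walk $u,v',r,v$ is as required, since all its edges are earlier than $uv$.

For the $5$-skeleton we build instead a list for each $(r,r')\in S\times S$. We scan, in the order of the edges, the ordered pairs $(u,v)$ such that $uv$ is remaining, $r$ is a center of $u$, and $r'$ is a center of $v$. We append $(u,v)$ to the list and keep $uv$, unless the list already has
\begin{itemize}
\item[(i)] $\tau+1$ pairs of the form $(u,v')$, or
\item[(ii)] $\tau+1$ pairs of the form $(u',v)$, or
\item[(iii)] more than $2(\tau+1)(\tau+2)$ pairs.
\end{itemize}
This adds $O(p^2|S|^2)$ edges. Suppose that $uv$ is not kept, and choose centers $r,r'\notin Z$ of $u$ and $v$, respectively. If $(u,v)$ was rejected because of (i), we use a walk $u,v',r',v$ with $v'\notin Z$. Case (ii) is symmetric. In case (iii), some pair $(u',v')$ of the list avoids $Z\cup\{u,v\}$, because each vertex occurs in at most $2(\tau+1)$ pairs. We then use the walk $u,r,u',v',r',v$. In each case all the edges of the walk are earlier than $uv$.
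\end{proof}

From now on $H_0$ is an $\ell$-skeleton with $\ell\in\{3,5\}$, and all cost functions agree with $w$ on $H_0$. A flow may block every detour of a missing edge. The next lemma shows that some detour is nevertheless cheap with respect to the potentials, which is all we need.

\begin{lemma}\label{le:detour}
Let $uv$ be an edge outside $H_0$, of weight $\omega$, and let $Z_0$ be a set of at most $p$ vertices. Consider at most three potentials of optimal flows, possibly for different demands and cost functions. There are a center $r\notin Z_0$ and an integer $0<t<\ell$ such that each of these potentials $\pi$ satisfies
$$\pi(r^+)\le\pi(u^+)+t\omega\qquad\mbox{and}\qquad\pi(v^-)\le\pi(r^+)+(\ell-t)\omega .$$
\end{lemma}
\begin{proof}
Fix one of the potentials $\pi$. Call an inner arc, or an arc of an edge of $H_0$, \emph{steep} if $\pi$ increases along it by more than its cost. Steep arcs belong to the corresponding flow. For $0\le i\le\ell$ put $\lambda_i=\pi(u^+)+i\omega$ and $\mu_i=\pi(v^-)-i\omega$. A steep arc $(x,y)$ is \emph{bad} if $\pi(x)\le\lambda_i<\pi(y)$ or $\pi(x)<\mu_i\le\pi(y)$ for some $1\le i\le\ell$. By Lemma~\ref{le:level}(a), the three potentials have at most $30p$ bad arcs in total.

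Form $Z$ by adding to $Z_0$, for each bad arc, one of its vertices other than $u$ and $v$. The only bad arcs with no such vertex are inner arcs of $u$ or $v$. The skeleton provides a walk from $u$ to $v$ that avoids $Z$, and the corresponding walk from $u^+$ to $v^-$ in the network contains no bad arc. Let $r$ be an internal center of the walk, reached after $t$ edges.

We claim that both nodes of the vertex reached after $i$ edges have potential at most $\lambda_i$, for $1\le i\le t$. Otherwise, the first violation occurs along an edge arc that goes from potential at most $\lambda_{i-1}$ to above $\lambda_i$, or along an inner arc that goes from at most $\lambda_i$ to above $\lambda_i$. In either case the arc is steep and bad, a contradiction. Hence $\pi(r^+)\le\lambda_t$. The same argument, run backwards from $v^-$, gives $\pi(r^+)\ge\mu_{\ell-t}$.
\end{proof}

We can now move terminals. In the next lemma, $\gap(b)$ measures how much the demand $b$ suffers when a set of edges is penalized.

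\begin{lemma}\label{le:move}
Let $c'$ be obtained from a cost function $c$ by adding $\theta>0$ to the edges of a set $A$ disjoint from $H_0$, and let $\gap=\delta_{c'}-\delta_c$. Let $x$ be a source and $y$ a sink of a demand $b$, and let $Z_0$ be a set of at most $p$ vertices. There is a possibly empty sequence $r_1,\ldots,r_m$ of centers outside $Z_0$ such that:
\begin{itemize}
\item[(a)] $\gap(b+[y,x])\ge\gap(b)-m\theta$;
\item[(b)] $\gap(b+[r_i^+,x])\ge\gap(b)-(i-1)\theta-(\ell-1)W$, for $1\le i\le m$;
\item[(c)] if the weights are normalized, no center occurs more than $\Lambda$ times in the sequence.
\end{itemize}
\end{lemma}
\begin{proof}
Let $f$ and $h$ be optimal flows for $b$ under $c$ and $c'$, respectively. Write $D(z)=d_f(z,x)$, $D'(z)=d_h(z,x)$ and $\varphi=D'-D$. By~(\ref{eq:marg}), $\varphi(z)=\gap(b+[z,x])-\gap(b)$, and $\varphi(x)=0$.

A step from node $z$ to node $z'$ is \emph{free} if $\varphi(z')\ge\varphi(z)$. It is \emph{paid} if it follows an arc $(z,z')$ of $f$ whose edge is in $A$, and $\varphi(z')\ge\varphi(z)-\theta$. We show that $y$ can be reached from $x$ by free and paid steps.

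First, let $e=(z,z')$ be an arc of $f-h$. It is residual for $h$ and its reversal is residual for $f$, so $D'(z)\le c'(e)+D'(z')$ and $D(z')\le-c(e)+D(z)$. Hence $\varphi(z')\ge\varphi(z)-(c'(e)-c(e))$. The difference $c'(e)-c(e)$ is positive only if $e$ is an arc of $f$ whose edge is in $A$, and then it equals $\theta$. So the step from $z$ to $z'$ is free or paid.

Next, take a shortest path from $y$ to $x$ in the residual graph of $h$, and let $e=(z',z)$ be one of its arcs, so that $D'(z')=c'(e)+D'(z)$. We show that $z'$ can be reached from $z$.
\begin{itemize}
\item If $e$ is also residual for $f$, then $D(z')\le c(e)+D(z)$, and so $\varphi(z')\ge\varphi(z)+c'(e)-c(e)$. The difference $c'(e)-c(e)$ is negative only if $e$ is the reversal of an arc of $f$ whose edge is in $A$, and then it equals $-\theta$. So the step from $z$ to $z'$ is free or paid.
\item Otherwise $e$ is an arc of the circulation $f-h$, and thus lies on a cycle of $f-h$. The rest of this cycle leads from $z$ to $z'$ by free and paid steps.
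\end{itemize}
Traversing the shortest path backwards, we obtain a sequence of steps from $x$ to $y$. We may assume that it repeats no node. Let $a_1,\ldots,a_m$ be the arcs of its paid steps, in order; they are distinct. Then $\varphi(y)\ge-m\theta$, which is (a).

Let $a_i=(u^+,v^-)$ and $\omega=w(uv)$. We have $\varphi(u^+)\ge-(i-1)\theta$. Since $a_i$ is in $f$, we also have $D(v^-)\le D(u^+)-\omega$. Apply Lemma~\ref{le:detour} to the potentials $-D'$ and $-D$, and call the resulting center $r_i$. Then
$$D'(r_i^+)\ge D'(u^+)-t\omega,\qquad D(r_i^+)\le D(v^-)+(\ell-t)\omega\le D(u^+)+(\ell-t-1)\omega .$$
Subtracting gives $\varphi(r_i^+)\ge\varphi(u^+)-(\ell-1)\omega$, and (b) follows. Finally, the inequalities of Lemma~\ref{le:detour} for $\pi=-D$ show that $a_i$ satisfies the conditions of Lemma~\ref{le:level}(b) with $\lambda=\pi(r_i^+)$. This proves (c).
\end{proof}

Reversing all arcs and exchanging each $v^-$ with $v^+$ maps the network to itself. Hence Lemma~\ref{le:move} also allows us to move a sink, this time to the nodes $r_i^-$. We will often apply the lemma with $c=w$ and $c'=w_H$, where $H\supseteq H_0$. Using (a) if $m=0$, and (b) with $i=1$ otherwise, we obtain:
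\begin{quote}
($*$) Any terminal of $b$ can either be cancelled against an opposite terminal without decreasing $\err_H$, or be moved to a center outside $Z_0$ while decreasing $\err_H$ by at most $(\ell-1)W$.
\end{quote}

\subsection{A simple construction with $O(pn^{3/2})$ edges}\label{se:32}

The classical spanner with error $2$ adds a shortest path tree from each center. The next lemma shows that the same number of edges preserves all flows that start at distinct centers. It is a multi-source counterpart of the preservers in~\cite{ST84,BDGLPR22}, and its proof is an exchange argument in the spirit of~\cite{GP81}. Let $T=\{r^+:r\in S\}$.

\begin{lemma}\label{le:source}
There is a set of at most $n|S|$ edges such that any subgraph $H$ containing it has $\err_H(b)=0$ whenever the sources of $b$ are distinct nodes of $T$.
\end{lemma}
\begin{proof}
Increase the arc costs slightly, so that distinct sets of arcs have distinct costs and every optimal flow is also optimal for the original costs. For each vertex $v$, let $f_v$ be the optimal flow that sends one unit from each node of $T$ to $v^-$. (This demand may have size larger than $p$. It is feasible thanks to the escape arcs.) The flow $f_v$ is a union of $|S|$ simple paths, so at most $|S|$ of its arcs enter $v^-$. We select the edges of those arcs.

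Let $f$ be the optimal flow for a demand $b$ as in the statement. Suppose that $f$ has an arc $a$ that enters $v^-$ and is not in $f_v$. Since $b\le\mathbf 1_T$, every node other than $v^-$ has in-degree at least its out-degree in $f-f_v$. We can therefore walk backwards from $a$ in $f-f_v$ until we reach $v^-$ or repeat a node, and in both cases we find a cycle. This cycle is residual for $f_v$, its reversal is residual for $f$, and its cost is nonzero. So one of the two flows is not optimal, a contradiction. Hence $f$ uses only selected edges.
\end{proof}

\begin{theorem}\label{th:32}
Every weighted graph has a $p$-multipath $(1,2pW)$-spanner with $O(pn^{3/2})$ edges.
\end{theorem}
\begin{proof}
Let $H$ consist of a $3$-skeleton with $\sigma=n^{-1/2}$ and the edges given by Lemma~\ref{le:source}. It has $O(pn^{3/2})$ edges. For a demand $b$, let $\nu(b)=\sum_z\max\{0,b(z)-\mathbf 1_T(z)\}$, which is at most $p$. We prove by induction that $\err_H(b)\le2W\nu(b)$.

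If $\nu(b)=0$, this is Lemma~\ref{le:source}. Otherwise, choose a node $x$ with $b(x)>\mathbf 1_T(x)$, and apply ($*$) to the source $x$ with $Z_0=\{r:b(r^+)>0\}$. The source is cancelled, or it moves to a node of $T$ that holds no other source. In both cases $\nu$ decreases by one and the error decreases by at most $2W$.
\end{proof}

\subsection{Bounding the number of improvements}\label{se:few}

Suppose that edges are added to a subgraph in steps, and that each step makes some demand cheaper and brings it within $\beta$ of its optimum. For $p=1$ and integer weights, each pair of terminals can account for at most $\beta$ steps. The following theorem gives essentially the same bound for all $p$.

Its proof uses the classical link between minors and disjoint paths~\cite{L73}, with a matrix indexed by arcs as in~\cite{CLL13}. The dimension count is an elementary version of a bound on truncated arcs due to Denef and Loeser~\cite{DL99}. A different linear-algebraic method, which preserves cuts, was developed in~\cite{KW20}.

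\begin{theorem}\label{th:few}
Assume that the weights are integers. Let $U,U'$ be sets of nodes, and let $d=p^2|U||U'|+1$. Let $c_0\ge c_1\ge\cdots\ge c_m\ge w$ be integer cost functions, and let $b_1,\ldots,b_m$ be demands with sources in $U$ and sinks in $U'$. If $g$ and $\beta$ are positive integers such that
$$\delta_{c_i}(b_i)+g\le\min\{\delta_{c_{i-1}}(b_i),\ \delta_G(b_i)+\beta\}\qquad\mbox{for }1\le i\le m,$$
then $m\le\beta d/g$.
\end{theorem}
\begin{proof}
We prove the statement for arbitrary integer arc costs that are at least $w$. It suffices to treat $g=1$. Indeed, we can pass from $c_{i-1}$ to $c_i$ by lowering one arc cost by one unit at a time. Each such change lowers the optimum for $b_i$ by at most one. Retaining the last $g$ changes that do lower it, for each $i$, gives a sequence of length $mg$ that satisfies the hypothesis with $g=1$.

We will define polynomials $Q_1,\ldots,Q_m$ whose gradients are linearly independent and span a space of dimension at most $\beta d$.

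\medskip\noindent\emph{The polynomials.}
Attach $p$ new \emph{input} arcs entering each node of $U$, and $p$ new \emph{output} arcs leaving each node of $U'$. Their other endpoints are new nodes. For each original arc $e$, introduce variables $X_{e,t}$ for $w(e)\le t\le c_0(e)$, and put $\xi_e=\sum_tX_{e,t}z^t$, where $z$ is a further variable. For the new arcs put $\xi_e=1$. Let $\Phi$ be the matrix indexed by all arcs in which $\Phi_{e,e'}=Y_{e,e'}\,\xi_{e'}$ if the head of $e$ is the tail of $e'$, and $\Phi_{e,e'}=0$ otherwise. The $Y_{e,e'}$ are again distinct variables. The matrix $\mathrm{Id}-\Phi$ is invertible, since its determinant is $1$ at $Y=0$.

Given a demand $b$ with sources in $U$ and sinks in $U'$, choose a set $I$ of input arcs and a set $O$ of output arcs, one for each source and for each sink. Let $N_b$ be the determinant of $\mathrm{Id}-\Phi$ after deleting the rows of $O$ and the columns of $I$. A nonzero term in its expansion fixes all new arcs outside $I\cup O$. It arranges the arcs that it does not fix into arc-disjoint trails from $I$ to $O$ and closed trails. The original arcs on these trails form a flow for $b$, and every flow for $b$ arises in this way. Distinct terms have distinct monomials in $Y$, so nothing cancels. Consequently, the monomials in $X$ and $z$ that occur in $N_b$ are exactly the products
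$$\prod_{e\in f}X_{e,t_e}z^{t_e},\qquad\mbox{where $f$ is a flow for $b$ and }w(e)\le t_e\le c_0(e).$$
In particular, $P_b=z^{-\delta_G(b)}N_b$ is a polynomial. Let $j_i=\delta_{c_i}(b_i)-\delta_G(b_i)$, so that $0\le j_i<\beta$. We define $Q_i$ as the coefficient of $z^{j_i}$ in $P_{b_i}$. Gradients are taken with respect to the variables $X$, and $\mathbb F$ denotes the field $\mathbb Q(X,Y)$.

\medskip\noindent\emph{The dimension is at most $\beta d$.}
By Jacobi's identity, $N_b=\pm\det(\mathrm{Id}-\Phi)\cdot\det\big((\mathrm{Id}-\Phi)^{-1}[I,O]\big)$. Thus every $N_b$ is a polynomial in the same $d$ quantities, namely $\det(\mathrm{Id}-\Phi)$ and the entries of the inverse whose row is an input arc and whose column is an output arc. By the chain rule, the vectors $\nabla P_b$ span a space of dimension at most $d$ over $\mathbb F(z)$.

The entries of these vectors lie in the principal ideal domain $\mathbb F[z]$. So the $\mathbb F[z]$-module that they generate has a basis $u_1,\ldots,u_{d'}$ with $d'\le d$, consisting of vectors with entries in $\mathbb F[z]$. Now $\nabla Q_i$ is the coefficient of $z^{j_i}$ in $\nabla P_{b_i}$, and $\nabla P_{b_i}$ is an $\mathbb F[z]$-linear combination of the basis. Hence $\nabla Q_i$ is an $\mathbb F$-linear combination of the coefficients of $z^0,\ldots,z^{\beta-1}$ in $u_1,\ldots,u_{d'}$. There are at most $\beta d$ such coefficient vectors.

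\medskip\noindent\emph{The gradients are independent.}
Say that $X_{e,t}$ is \emph{born} at the least index $i$ with $c_i(e)\le t$, or at $m+1$ if there is no such index. Sort the variables by birth, give the $s$-th variable the weight $2^s$, and let the weight of a monomial be the sum of the weights of its factors. Distinct multilinear monomials then have distinct weights.

The monomials of $Q_i$ correspond to flows for $b_i$ with $\sum t_e=\delta_{c_i}(b_i)$. One of them contains only variables born at or before $i$. Each of them contains a variable born at or after $i$, because $\delta_{c_{i-1}}(b_i)>\delta_{c_i}(b_i)$. Hence the lightest monomial $\kappa_i$ of $Q_i$ contains a variable $X_i$ born exactly at $i$, and no variable born later.

Consider the $m\times m$ matrix with entries $X_l\,\partial Q_i/\partial X_l$. No monomial in row $i$ is lighter than $\kappa_i$, and $\kappa_i$ occurs in column $l$ exactly when $X_l$ divides $\kappa_i$. This happens for $l=i$ and never for $l>i$. By this triangular structure, the lightest part of the determinant is the product of the lightest terms of $Q_1,\ldots,Q_m$, which is nonzero. So the gradients are linearly independent over $\mathbb F$, and $m\le\beta d$.
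\end{proof}

\subsection{Improving the size to $O(n^{4/3}\log n)$}\label{se:43}

In this section and in the next one, the weights are normalized and $H_0$ is a $5$-skeleton. A terminal \emph{lies in} a set $R\subseteq S$ if it is $r^-$ or $r^+$ for some $r\in R$. An \emph{$R$-demand} is a demand whose terminals all lie in $R$.

By ($*$), it suffices to take care of $S$-demands. Theorem~\ref{th:few} allows about $|S|^2$ purchases, but each of them may need many edges. The remedy is that a flow with many missing edges passes near many centers, so it can be split at a center taken from a small set.

\begin{lemma}\label{le:split}
Let $H\supseteq H_0$. Let $x$ be a source and $y$ a sink of a demand $b$, and let $b_0=b-[x,y]$. Suppose that $\err_H(b_0)\le\alpha$, and that $\err_{H+A}(b)\le\eta$ for a set $A$ of edges outside $H$. Then there are a set $A'\subseteq A$ with $\err_{H+A'}(b)\le\eta+\alpha$ and a set $C$ of at least $|A'|/\Lambda$ centers such that, for all $r\in C$,
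\begin{equation}\label{eq:split}
\delta_{H+A'}(b_0+[x,r^+])+\delta_{H+A'}(b_0+[r^+,y])\le\delta_G(b)+\delta_G(b_0)+\eta+2\alpha+4W .
\end{equation}
\end{lemma}
\begin{proof}
Let $f$ be optimal for $b$ in $H+A$, and let $h$ be optimal for $b_0$ in $H$. Decompose $f-h$ into a simple path $P$ from $x$ to $y$ and some cycles. Applying only the cycles to $h$ gives a flow for $b_0$, so their total cost is at least $-\alpha$. Therefore
$$w(h)+w(P)\le w(f)+\alpha\le\delta_G(b)+\eta+\alpha .$$
Let $A'$ consist of the edges of $A$ that have an arc on $P$, and let $K=H+A'$. Applying $P$ to $h$ shows that $\err_K(b)\le\eta+\alpha$.

Each edge of $A'$ has an arc $(u^+,v^-)$ on $P$, and this arc belongs to $f$. Let $\omega=w(uv)$. Applying to $h$ the part of $P$ before this arc, or the part after it, we get
$$\delta_K(b_0+[x,u^+])+\delta_K(b_0+[v^-,y])\le2w(h)+w(P)-\omega\le\delta_G(b)+\delta_G(b_0)+\eta+2\alpha-\omega .$$
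By~(\ref{eq:marg}), the functions $\delta_K(b_0+[x,\cdot\,])$ and $-\delta_K(b_0+[\,\cdot,y])$ are potentials of an optimal flow for $b_0$ in $K$. Apply Lemma~\ref{le:detour} to these two functions and to a fixed potential of $f$. Replacing both $u^+$ and $v^-$ with the resulting node $r^+$ increases the left-hand side above by at most $5\omega$, which proves~(\ref{eq:split}). By Lemma~\ref{le:level}(b), applied to the potential of $f$, each center is obtained from at most $\Lambda$ arcs.
\end{proof}

\begin{theorem}\label{th:43}
For every fixed $p$, every weighted graph has a $p$-multipath $(1,O(W))$-spanner with $O(n^{4/3}\log n)$ edges. The hidden constants are $2^{O(p^2)}$.
\end{theorem}
\begin{proof}
Take a $5$-skeleton with $\sigma=1/(n^{1/3}\log n)$. We enlarge it in stages $q=1,\ldots,p$. At the beginning of stage $q$ we have a subgraph $H$ and an integer $\alpha$ such that $\err_H\le\alpha$ on all $S$-demands of size less than $q$. Initially $H=H_0$ and $\alpha=0$. Put
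$$\gamma=2\alpha+4W,\qquad\beta=2q\gamma+W .$$
We build a subgraph $H'\supseteq H$ with error at most $4^q\beta$ on all $S$-demands of size at most $q$.

\medskip\noindent\emph{Choice of the centers.}
For each $S$-demand $b$ of size $q$ and each integer $0\le k<2q$, fix a smallest set $A_k(b)$ of edges outside $H$ with $\err_{H+A_k(b)}(b)\le k\gamma$. For each source $x$ and sink $y$ of $b$, apply Lemma~\ref{le:split} to $A_k(b)$ with $\eta=k\gamma$, and fix the resulting pair $(A',C)$. There are $n^{O(p)}$ such pairs.

For $0\le i\le\lceil2\log n\rceil$, take a hitting set for the sets $C$ of all pairs with $|A'|\ge2^i$. Let $R_i$ be the union of the hitting sets of index at least $i$. Then $R_0\supseteq R_1\supseteq\cdots$, and $|R_i|=O(p^2|S|\log^2n/2^i)$.

\medskip\noindent\emph{Choice of the edges.}
Call an $S$-demand of size $q$ \emph{$i$-anchored} if all its sources lie in $R_i$, or all its sinks do. Start from $H'=H$. As long as there are an index $i$, an $i$-anchored demand $b$, and a set $A$ of edges with
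$$|A|<2^{i+1},\qquad\err_{H+A}(b)\le2q\gamma,\qquad\err_{H'}(b)>\beta,$$
add $A$ to $H'$.

Consider the additions made for one index $i$ and for one of the two kinds of anchoring. They satisfy the hypothesis of Theorem~\ref{th:few} with $g=W$ and $d=4p^2|S||R_i|+1$. So there are $O((\beta/W)p^2|S||R_i|)$ of them, and each adds fewer than $2^{i+1}$ edges. Summing over $i$, the stage adds $O((\beta/W)p^4|S|^2\log^3n)=O((\beta/W)p^4n^{4/3}\log n)$ edges.

\medskip\noindent\emph{Bound on the error.}
Let $\beta_k=(2^{2q-k}-1)\beta$. We prove the following claim by downward induction on $k=2q-1,\ldots,0$.
\begin{quote}
Let $b$ be an $S$-demand of size $q$ with at least $k$ terminals in $R_i$. If $\err_{H+A}(b)\le k\gamma$ for some set $A$ with $|A|<2^{i+1}$, then $\err_{H'}(b)\le\beta_k$.
\end{quote}
If $b$ is $i$-anchored, the stopping rule gives $\err_{H'}(b)\le\beta\le\beta_k$. This covers the case $k=2q-1$. Otherwise, $b$ has a source $x$ and a sink $y$ that do not lie in $R_i$. Let $(A',C)$ be the pair fixed for $b,k,x,y$. We have $|A'|\le|A_k(b)|<2^{i+1}$. If $A'$ is empty, then $\err_H(b)\le k\gamma+\alpha\le\beta_k$, and we are done.

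Assume now that $2^{i'}\le|A'|<2^{i'+1}$, where $i'\le i$, and choose $r\in C\cap R_{i'}$. Let $b_0=b-[x,y]$, $b_1=b_0+[x,r^+]$ and $b_2=b_0+[r^+,y]$. Inequality~(\ref{eq:split}) reads
\begin{equation}\label{eq:children}
\delta_{H+A'}(b_1)+\delta_{H+A'}(b_2)\le\delta_G(b)+\delta_G(b_0)+(k+1)\gamma .
\end{equation}
By~(\ref{eq:tri}) in $G$, we have $\delta_G(b)+\delta_G(b_0)\le\delta_G(b_1)+\delta_G(b_2)$. Since errors are non-negative, each of $b_1,b_2$ has error at most $(k+1)\gamma$ in $H+A'$. Moreover, each of them either has size less than $q$, or has at least $k+1$ terminals in $R_{i'}$, because $R_{i'}\supseteq R_i$. Its error in $H'$ is at most $\alpha\le\beta_{k+1}$ in the first case, and at most $\beta_{k+1}$ by induction in the second. Using~(\ref{eq:tri}) in $H'$, and then~(\ref{eq:children}) together with $\delta_G\le\delta_{H+A'}$, we obtain
\begin{align*}
\delta_{H'}(b)&\le\delta_{H'}(b_1)+\delta_{H'}(b_2)-\delta_{H'}(b_0)\\
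&\le\delta_G(b_1)+\delta_G(b_2)+2\beta_{k+1}-\delta_G(b_0)\\
&\le\delta_G(b)+(k+1)\gamma+2\beta_{k+1}\ \le\ \delta_G(b)+\beta_k .
\end{align*}
This proves the claim. We apply it with $k=0$, $i=\lceil2\log n\rceil$ and $A=E\setminus H$. It shows that every $S$-demand of size $q$ has error at most $4^q\beta$ in $H'$, as required.

After $p$ stages, all $S$-demands have error $2^{O(p^2)}W$, and the subgraph has $2^{O(p^2)}n^{4/3}\log n$ edges. Finally, at most $2p$ applications of ($*$) turn any demand into an $S$-demand, and they decrease its error by at most $8pW$ in total.
\end{proof}

\subsection{Reducing the dependence on $p$}\label{se:eps}

The error in Theorem~\ref{th:43} doubles at each split. Our last construction makes no splits. It buys flows that are optimal under a penalty on missing edges, and it uses small sets of centers only in the analysis.

\begin{theorem}\label{th:eps}
For every $p$ and every $0<\varepsilon\le1/2$, every weighted graph has a $p$-multipath $(1,O(pW\log\frac1\varepsilon))$-spanner with $n^{4/3+\varepsilon}(p\log n)^{O(1)}$ edges. The hidden constants are absolute.
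\end{theorem}
\begin{proof}
We may assume that $\varepsilon\ge1/\log n$. Let $k=\lceil\log\frac1\varepsilon\rceil+2$, $L_0=2pn$ and $L_{i+1}=\sqrt{L_i}$. Then $L_{k-1}=O(n^\varepsilon)$.

Start from a $5$-skeleton $H=H_0$ with $\sigma=n^{-1/3}$. We run one phase for each $\Delta=64pkW\cdot2^t<pM$, where $t\ge0$ is an integer, in decreasing order of $\Delta$. There are $O(\log n)$ phases. At the beginning of a phase all demands have error at most $2\Delta$, and at its end they have error at most $\Delta$. So the final error is at most $64pkW$.

\medskip\noindent\emph{One phase.}
Let $\theta_i=\Delta/L_i$ for $0\le i<k$, and let $\theta_k=pM$. As long as some demand $b$ has $\err_H(b)>\Delta$, we proceed as follows. Let $\psi_i$ be the optimal cost of $b$ under $w_{H,\theta_i}$. An optimal flow has at most $pn$ edge arcs, so $\psi_0\le\delta_G(b)+\Delta/2$. On the other hand, $\psi_k=\delta_H(b)>\delta_G(b)+\Delta$. Hence there is an index $i<k$ with
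$$\psi_{i+1}-\psi_i\ge g,\qquad\mbox{where }g=\Delta/(2k).$$
Take an optimal flow for $b$ under $w_{H,\theta_i}$, and add to $H$ the set $A$ of its edges outside $H$. We call this a \emph{purchase of type $i$}. The set $A$ is not empty, since otherwise $\psi_{i+1}=\psi_i$. Moreover, $\theta_i|A|\le\psi_i-\delta_G(b)\le2\Delta$, so $|A|\le2L_i$.

\medskip\noindent\emph{Number of purchases.}
Fix a phase and a type $i$, and put $\theta=\theta_{i+1}$ and $\rho=1+\lfloor g/(8p\theta)\rfloor$. Consider one purchase, with $H$ denoting the subgraph just before it. Let $c=w_{H+A}$, let $c'$ be obtained from $c$ by adding $\theta$ on $A$, and let $\gap=\delta_{c'}-\delta_c$. We have $\delta_c(b)\le\psi_i$ and $w_{H,\theta}\le c'\le w_H$. In particular, $\gap(b)\ge g$.

Apply Lemma~\ref{le:move}, or its version for sinks, to any terminal of any demand. If $m<\rho$, the terminal can be cancelled. Otherwise, it can be moved to any of $r_1,\ldots,r_\rho$, and at least $\rho/\Lambda$ of these centers are distinct. In both cases the gap decreases by at most $(\rho-1)\theta+4W\le g/(8p)+4W$.

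Let $R$ hit all these sets $\{r_1,\ldots,r_\rho\}$, over all purchases of this phase and type, all demands and all terminals. There are $n^{O(p)}$ such sets. For $i=k-1$ we simply take $R=S$. For $i<k-1$ we have $\rho\ge L_{i+1}/(16pk)$, so we can take $|R|=O(kp^3|S|\log^2n/L_{i+1})$.

For each purchase, at most $2p$ cancellations and moves turn its demand $b$ into an $R$-demand $b'$. Since $g\ge32pW$, we get $\gap(b')\ge g-g/4-8pW\ge g/2$. Therefore
$$\delta_{H+A}(b')+g/2\le\delta_{c'}(b')\le\delta_H(b')\le\delta_G(b')+2\Delta .$$
Theorem~\ref{th:few}, with gain $g/2$ and $\beta=2\Delta$, now shows that there are $O(kp^2|R|^2)$ purchases of type $i$ in the phase.

For $i<k-1$, each purchase adds at most $2L_i=2L_{i+1}^2$ edges, for a total of $O(k^3p^8|S|^2\log^4n)$. For $i=k-1$ the total is $O(kp^2|S|^2n^\varepsilon)$. We have $|S|=O(n^{2/3})$ and $k=O(\log\log n)$, so the theorem follows by summing over all types and phases.
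\end{proof}

\noindent
In particular, $\varepsilon=1/\log n$ gives error $O(pW\log\log n)$ with $n^{4/3}(p\log n)^{O(1)}$ edges.

\section{Conclusions and further work}\label{se:concl}

We have shown that, for any fixed number of disjoint paths, purely additive multipath spanners attain the same size exponents as ordinary additive spanners: $3/2$ for an error of $2W$ per path, and $4/3$ for a sufficiently large constant error. The proofs give slightly more, since they bound the error of every flow of value at most $p$ between arbitrary sets of terminals.

Some questions remain. We do not know whether error $O(pW)$ can be achieved with $n^{4/3}(p\log n)^{O(1)}$ edges, which would combine the advantages of Theorems~\ref{th:43} and~\ref{th:eps}. The optimal dependence of the size on $p$ is also open. Finally, the spanner of Theorem~\ref{th:32} requires only a skeleton and $n$ minimum-cost flow computations, whereas the two sparser constructions examine all demands. It would be interesting to compute equally sparse spanners in time polynomial in both $n$ and $p$.

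\begin{thebibliography}{99}
\small
\bibitem{AB17} A. Abboud and G. Bodwin. The 4/3 additive spanner exponent is tight. \emph{J. ACM}, 64(4), 2017.
\bibitem{ABSKS20} R. Ahmed, G. Bodwin, F. Darabi Sahneh, S. Kobourov, and R. Spence. Weighted additive spanners. In \emph{Proc. WG}, 2020.
\bibitem{AMO93} R. K. Ahuja, T. L. Magnanti, and J. B. Orlin. \emph{Network Flows}. Prentice Hall, 1993.
\bibitem{ACIM99} D. Aingworth, C. Chekuri, P. Indyk, and R. Motwani. Fast estimation of diameter and shortest paths (without matrix multiplication). \emph{SIAM J. Comput.}, 28(4), 1999.
\bibitem{ADDJS93} I. Alth\"ofer, G. Das, D. Dobkin, D. Joseph, and J. Soares. On sparse spanners of weighted graphs. \emph{Discrete Comput. Geom.}, 9, 1993.
\bibitem{AFIR13} G. Ausiello, P. G. Franciosa, G. F. Italiano, and A. Ribichini. On resilient graph spanners. In \emph{Proc. ESA}, 2013. arXiv:1303.1559.
\bibitem{BKMP10} S. Baswana, T. Kavitha, K. Mehlhorn, and S. Pettie. Additive spanners and $(\alpha,\beta)$-spanners. \emph{ACM Trans. Algorithms}, 7(1), 2010.
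\bibitem{BS07} S. Baswana and S. Sen. A simple and linear time randomized algorithm for computing sparse spanners in weighted graphs. \emph{Random Struct. Algorithms}, 30(4), 2007.
\bibitem{BDGLPR22} D. Bil\`o, G. D'Angelo, L. Gual\`a, S. Leucci, G. Proietti, and M. Rossi. Single-source shortest $p$-disjoint paths: fast computation and sparse preservers. In \emph{Proc. STACS}, 2022. arXiv:2106.12293.
\bibitem{BCPS15} G. Braunschvig, S. Chechik, D. Peleg, and A. Sealfon. Fault tolerant additive and $(\mu,\alpha)$-spanners. \emph{Theoret. Comput. Sci.}, 580, 2015.
\bibitem{CGP12} S. Chechik, Q. Godfroy, and D. Peleg. Multipath spanners via fault-tolerant spanners. In \emph{Proc. MedAlg}, pages 108--119, 2012.
\bibitem{CLL13} H. Y. Cheung, L. C. Lau, and K. M. Leung. Graph connectivities, network coding, and expander graphs. \emph{SIAM J. Comput.}, 42(3), 2013.
\bibitem{DL99} J. Denef and F. Loeser. Germs of arcs on singular algebraic varieties and motivic integration. \emph{Invent. Math.}, 135, 1999.
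\bibitem{EGN21} M. Elkin, Y. Gitlitz, and O. Neiman. Improved weighted additive spanners. In \emph{Proc. DISC}, 2021.
\bibitem{GP81} D. Gale and T. Politof. Substitutes and complements in network flow problems. \emph{Discrete Appl. Math.}, 3, 1981.
\bibitem{GGV10} C. Gavoille, Q. Godfroy, and L. Viennot. Multipath spanners. In \emph{Proc. SIROCCO}, 2010.
\bibitem{GGV11} C. Gavoille, Q. Godfroy, and L. Viennot. Node-disjoint multipath spanners and their relationship with fault-tolerant spanners. In \emph{Proc. OPODIS}, pages 143--158, 2011. arXiv:1109.2696.
\bibitem{KW20} S. Kratsch and M. Wahlstr\"om. Representative sets and irrelevant vertices: new tools for kernelization. \emph{J. ACM}, 67(3), 2020.
\bibitem{LL24} A. La and H. Le. New weighted additive spanners. arXiv:2408.14638, 2024.
\bibitem{L73} B. Lindstr\"om. On the vector representations of induced matroids. \emph{Bull. London Math. Soc.}, 5, 1973.
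\bibitem{PPT26} M. Parter, E. Popova, and E. Tzalik. New fault-tolerant $(\alpha,\beta)$-spanners. arXiv:2610.33934, 2026.
\bibitem{PS89} D. Peleg and A. A. Sch\"affer. Graph spanners. \emph{J. Graph Theory}, 13(1), 1989.
\bibitem{ST84} J. W. Suurballe and R. E. Tarjan. A quick method for finding shortest pairs of disjoint paths. \emph{Networks}, 14(2), 1984.
\bibitem{W10} D. P. Woodruff. Additive spanners in nearly quadratic time. In \emph{Proc. ICALP}, 2010.
\end{thebibliography}

\end{document}
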